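\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand\sA{{\mathcal A}}
\newcommand\sB{{\mathcal B}}
\newcommand\sC{{\mathcal C}}
\newcommand\sD{{\mathcal D}}
\newcommand\sS{{\mathcal S}}
\newcommand\zz{{\mathbb Z}}
\newcommand\cc{{\mathbb C}}
\newcommand\Xb{{\overline X}}
\newcommand\db{{\bar\partial}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\im}{im}

\title[A direct proof of the monodromy theorem]{A direct proof of the monodromy theorem for compact K\"ahler manifolds and smooth quasi-projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
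Let $X^\phi$ be the infinite cyclic cover of a space $X$ given by an epimorphism $\phi:\pi_1(X)\to\zz$. Budur, Liu and Wang bounded the Jordan blocks of the deck transformation on the torsion of $H_i(X^\phi,\cc)$. The bound is $1$ for a compact K\"ahler manifold, and $\min\{i+1,2n-i\}$ for a smooth quasi-projective variety of dimension $n$. We derive both bounds, for every $\phi$ and every eigenvalue, from the $\partial\db$-lemma by rescaling forms according to their holomorphic degree. The proof needs neither the structure theorem for jump loci, nor Morgan's model, nor mixed Hodge theory.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The monodromy on the $i$-th homology of a Milnor fibre has Jordan blocks of size at most $i+1$. Budur, Liu and Wang \cite{BLW} found global versions of this classical bound. They first reduce to the eigenvalue $1$ by the structure theorem for jump loci \cite{BW,W}, which shows that all eigenvalues are roots of unity. In the quasi-projective case they then pass to Morgan's Gysin model \cite{M} and follow the torsion through the pages of a spectral sequence. The structure theorem rests on transcendental number theory, and Morgan's theorem on mixed Hodge theory for minimal models.

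Our aim is to obtain the same bounds without these tools. The number $\min\{i+1,2n-i\}$ appears for a plain reason: it is the most by which the holomorphic degree of an $(i+1)$-form can exceed that of an $i$-form.

\subsection{Infinite cyclic cover}
Let $X$ be connected and homotopy equivalent to a finite CW-complex. An epimorphism $\phi:\pi_1(X)\to\zz$ determines a cover $X^\phi$, and a generator $t$ of the deck group makes $H_i(X^\phi,\cc)$ a finitely generated $\cc[t^{\pm1}]$-module. As in \cite{BLW}, we write $T_i(X,\phi)$ for its torsion submodule, $T_i^\lambda(X,\phi)$ for the generalized $\lambda$-eigenspace of $t$, and $\sS_\lambda(T_i(X,\phi))$ for the least $m\ge0$ such that $(t-\lambda)^m$ kills that eigenspace. For a complex manifold of dimension $n$ there is torsion only when $0\le i\le 2n-1$, and we keep $i$ in this range.

\subsection{Compact K\"ahler manifolds}
The first statement to be proved is the following.

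\begin{theorem}[\cite{BLW}]\label{main1}
If $X$ is a connected compact K\"ahler manifold, then $t$ acts semi-simply on $T_i(X,\phi)$ for all $\phi$ and $i$.
\end{theorem}

A proof without the structure theorem is already known here. It follows from the strong formality of Kohno and Pajitnov \cite{KP,P}, which concerns all rank one local systems. Ours is a variant that needs Hodge theory only for unitary ones.

\subsection{Smooth quasi-projective varieties}
Our main contribution is the proof of the second statement.

\begin{theorem}[\cite{BLW}]\label{main2}
If $X$ is a connected smooth complex quasi-projective variety of dimension $n$, then for all $\phi$, $i$ and $\lambda\in\cc^*$,
$$\sS_\lambda(T_i(X,\phi))\le\min\{i+1,2n-i\}.$$
If $\phi$ is pure of weight two, then $\sS_\lambda(T_i(X,\phi))\le\min\{i+1,2n-i-1\}$.
\end{theorem}

Since $\phi$ is a real class, it is pure of weight two exactly when it is represented by a holomorphic logarithmic $1$-form.

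Here is the idea. Write $\phi=\omega+\bar\alpha$ with $\omega$ logarithmic and $\alpha$ holomorphic. We compute the completed Alexander module from a bigraded space $M$ of $\partial$-closed forms, with differential $\db-s\omega-s\bar\alpha$ on $M[[s]]$. The lattice $\bigoplus s^pM^{p,q}[[s]]$ is a subcomplex, and a dimension count shows that its cohomology has no torsion. So a torsion class is killed by any power of $s$ that moves it into the lattice. Rescaling by constants in place of $s$ handles the eigenvalues that are not roots of unity. We neither use nor reprove the fact that such eigenvalues do not occur.

Two later results bound Jordan blocks by means of weights. For $\phi$ of weight two, a sharper bound is obtained in \cite{EGHMW} from a mixed Hodge structure on $T_i(X,\phi)$. For arbitrary $\phi$, Liu, Maxim and Wang \cite{LMW} use a weight-graded model to get the larger bound $\min\{2i+2,2n\}$ at $\lambda=1$, also for certain singular varieties. We know of no proof of Theorem \ref{main2} in general other than that of \cite{BLW}.

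Several of our devices are borrowed. Passing to $\partial$-closed forms is the method of \cite{DGMS}. Rescaling was applied to jump loci by Arapura \cite{A} and Simpson \cite{S2}. Lemma \ref{conj} is the argument for the rationality of exponential tangent cones in \cite{DPS}. Section \ref{forms} uses Deligne's filtration by the number of poles \cite{D2}, an enlarged Dolbeault complex in the spirit of \cite{Bu}, and the treatment of logarithmic forms as currents from \cite{N,LRW}. Closest in method is the work of Cao, Deng, Hacon and P\u aun \cite{CDHP}, who deduce the linearity of jump loci from $\partial\db$-lemmas proved by $L^2$ theory for singular metrics. We need only smooth metrics on compact manifolds.

\subsection{Application}
Suppose that $X$ is homotopy equivalent to a fibre bundle over $S^1$ whose fibre $F$ is a connected finite complex. For the induced $\phi$ we have $T_i(X,\phi)=H_i(F,\cc)$, with $t$ the monodromy. So, as noted in \cite{BLW}, both theorems restrict the monodromy of such a bundle.

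\medskip
\noindent{\it Convention:} Closed $1$-forms are identified with their classes in $H^1(X,\cc)$, and act on forms by left multiplication. A \emph{logarithmic $1$-form} is always holomorphic.

\section{Preliminaries}

\subsection{Alexander modules}
Let $\rho$ be a character of $H_1(X,\zz)$ with values in the units of $\cc$ or of $\cc[[s]]$. Then $H^\bullet(X,\rho)$ is computed by a finite complex of free modules of finite rank, whose matrices are obtained by applying $\rho$ to fixed matrices over $\zz[H_1(X,\zz)]$. Let $b(\rho)$ be the total rank of $H^\bullet(X,\rho)$. For a cohomology class $v$ of degree one, $e^v$ is the character $\gamma\mapsto e^{v(\gamma)}$.

The substitution $t=\lambda e^s$ identifies $\cc[[s]]$ with the completion of $\cc[t^{\pm1}]$ at $\lambda$. With the appropriate choice of the generator $t$, the universal coefficient theorem gives
\begin{equation}\label{uct}
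T_i^\lambda(X,\phi)\cong\Tors H^{i+1}(X,\lambda^\phi e^{s\phi}).
\end{equation}
Our task is to find a power of $s$ that kills the right side.

\begin{lemma}\label{free}
Let $K$ be a bounded complex of torsion-free $\cc[[s]]$-modules. If $H=H^\bullet(K)$ has a free quotient of finite rank $k$, and $\dim H^\bullet(K/sK)\le k$, then $H$ is torsion-free.
\end{lemma}
\begin{proof}
In the exact sequence $0\to H/sH\to H^\bullet(K/sK)\to\ker(s:H\to H)\to0$, the first term has dimension at least $k$.
\end{proof}

\subsection{Jump loci}
The set of complex characters with $b(\rho)\ge k$ is closed, being cut out by minors, which are elements of $\zz[H_1(X,\zz)]$. The same minors show that, for a complex character $\rho$ and $v\in H^1(X,\cc)$,
\begin{equation}\label{generic}
b(\rho e^{sv})\le b(\rho e^{cv})\quad\text{for all }c\in\cc,\text{ with equality off a discrete set.}
\end{equation}

\begin{lemma}\label{conj}
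For all $x,y\in\cc$ we have $b(\rho e^{sv})\le b(\rho e^{xv+y\bar v})$. Hence also $b(\rho e^{sv})\le b(\rho e^{s(xv+y\bar v)})$.
\end{lemma}
\begin{proof}
Put $k=b(\rho e^{sv})$, and let $\sum n_\gamma\gamma$ be one of the equations of $\{b\ge k\}$. By (\ref{generic}), $\sum n_\gamma\rho(\gamma)e^{cv(\gamma)}=0$ for all $c$. Distinct exponentials are linearly independent, so $\sum_{v(\gamma)=\mu}n_\gamma\rho(\gamma)=0$ for every $\mu\in\cc$. Multiplying by $e^{x\mu+y\bar\mu}$ and summing over $\mu$ shows that $\rho e^{xv+y\bar v}$ satisfies the equation.
\end{proof}

\subsection{Classical facts}
From now on $X=\Xb\setminus D$, where $\Xb$ is a connected compact K\"ahler manifold of dimension $n$ and $D=\bigcup D_j$ is a simple normal crossing divisor, possibly empty. Put $D_J=\bigcap_{j\in J}D_j$ and $D_\emptyset=\Xb$. Besides the theorems of de Rham and Dolbeault for forms and currents, we use three facts.

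\begin{enumerate}
\item[(F1)] \emph{The $\partial\db$-lemma} (\cite{DGMS}, \cite[\S2]{S1}). Consider smooth forms on a compact K\"ahler manifold with values in a flat unitary line bundle. A form that is exact for one of $\partial,\db$ and closed for the other is $\partial\db$-exact.
\item[(F2)] \emph{Logarithmic comparison} (\cite[II.3.13, II.6.10]{D1}). Let $E$ be a line bundle on $\Xb$ with a flat logarithmic connection, no residue of which is a positive integer. Then $\Omega^\bullet_\Xb(\log D)\otimes E$ maps quasi-isomorphically to the direct image of the smooth de Rham complex of $E|_X$.
\item[(F3)] \emph{Compactification} (Riemann existence and Hironaka). Every connected smooth quasi-projective variety has the form $\Xb\setminus D$ with $\Xb$ projective. Every connected finite cover of it has such a compactification to which the covering map extends.
\end{enumerate}

\section{Alexander complex and $\partial$-closed forms}

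Fix a unitary character $\chi$ of $\pi_1(\Xb)$. All complexes of forms and currents below have coefficients in the corresponding flat line bundle. The sheaf of smooth forms is $\sA$, and $A,B,C$ denote global sections of sheaves $\sA,\sB,\sC$.

\subsection{Forms with logarithmic poles}\label{forms}
We need a Dolbeault complex for $\Omega^\bullet_\Xb(\log D)$ that satisfies one half of the $\partial\db$-lemma. If $D=\emptyset$, one takes $\sB=\sC=\sA$ and skips this subsection.

Take local coordinates with $D=\{z_1\cdots z_r=0\}$. For $S\subset\{1,\dots,r\}$, consider the coframe
$$dz_j/z_j,\ d\bar z_j/\bar z_j\quad(j\in S),\qquad dz_k,\ d\bar z_k\quad(k\notin S).$$
Call a form \emph{$S$-small} if it is smooth off $\bigcup_{j\in S}D_j$, and its coefficients in this coframe, with all their iterated derivatives along the dual frame, are locally $O(\prod_{j\in S}|z_j|^{1/2})$. Thus $\emptyset$-small means smooth. The notion is independent of the coordinates, since the coframes differ by smooth invertible matrices.

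Let $\sB$ be the sheaf on $\Xb$ of local sums of $S$-small forms, for varying $S$, and let $\sC=\sB\wedge\Omega_\Xb^\bullet(\log D)$. These are fine bigraded sheaves of forms on $X$, stable under $\partial$, $\db$ and multiplication by smooth forms. Each $D_J$, with the divisor cut out by the other components, has its own sheaves $\sB_{D_J}$ and $\sC_{D_J}$.

Let $u$ be $S$-small and $j\le r$. If $j\in S$, then $u\wedge dz_j/z_j$ is $S$-small. If $j\notin S$, then $u-u|_{z_j=0}$ is $(S\cup\{j\})$-small. Therefore every germ of $\sC$ can be written as
$$u=\sum_Iu_I\wedge\xi_I,\qquad \xi_I=\bigwedge_{j\in I}\frac{dz_j}{z_j},$$
with $u_I$ pulled back from $\sB_{D_I}$ by the coordinate projection. As $z_j\to0$ for all $j\in J$, the coefficient of $\xi_J$ in $u$ tends to
$$\Res_Ju=\sum_{I\supset J}\pm\, u_I\wedge\xi_{I\setminus J}\in\sC_{D_J}.$$
This map commutes with $\partial$ and $\db$. It is independent of the coordinates: for $u$ $S$-small and $\eta\in\Omega_\Xb^\bullet(\log D)$, it sends $u\wedge\eta$ to zero if $S$ meets $J$, and otherwise to $u|_{D_J}$ times the Poincar\'e residue of $\eta$. Let $W_l\sC$ consist of the sums with $|I|\le l$. We obtain exact sequences of double complexes of fine sheaves
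\begin{equation}\label{res}
0\to W_{l-1}\sC\to W_l\sC\xrightarrow{\ \Res\ }\bigoplus_{|J|=l}\sB_{D_J}\to0.
\end{equation}

\begin{lemma}\label{dolbeault}
The inclusion $\sA\subset\sB$ is a quasi-isomorphism for $\db$ and for $\partial$. The complex $(\sC^{p,\bullet},\db)$ is a resolution of $\Omega^p_\Xb(\log D)$.
\end{lemma}
\begin{proof}
It suffices to show that $(\sB^{p,\bullet},\db)$ resolves $\Omega^p_\Xb$. The rest follows by conjugation and from (\ref{res}).

A $\db$-closed section of $\sB^{p,0}$ is holomorphic off $D$ with coefficients $O(\prod|z_j|^{-1/2})$, so it is holomorphic. In higher degrees the usual proof of the Dolbeault lemma removes one $d\bar z_k$ at a time. It cuts off a coefficient $f$ in the variable $z=z_k$ and applies the Cauchy transform
$$Pf(z)=\frac1\pi\int_\cc\frac{f(w)}{z-w}\,d^2w=\frac1\pi\int_\cc\frac{\bar z\,f(z\tau)}{1-\tau}\,d^2\tau.$$
We must check that this takes an $S$-small term into $\sB$. That is clear for $k\notin S$, so let $k\in S$. If the term contains $dz\wedge d\bar z$, then $f=O(|z|^{-3/2})$. Since $|\tau|^{-3/2}|1-\tau|^{-1}$ is integrable on $\cc$, we get $Pf=O(|z|^{-1/2})$, as required for a coefficient of $dz$. The estimates for the derivatives, and those in the other variables, pass under the second integral. If the term contains $d\bar z$ but not $dz$, then $f/z=O(|z|^{-3/2})$ and
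$$Pf=(Pf)|_{z=0}+zP(f/z).$$
The first summand gives an $(S\setminus\{k\})$-small form and the second an $S$-small one.
\end{proof}

\begin{lemma}\label{ddbar}
The complex $(\partial C,\db)$ is acyclic.
\end{lemma}
\begin{proof}
Call a bounded double complex $K$ \emph{good} if $(\partial K,\db)$ is acyclic. If $K'\subset K$ is injective on $\partial$-cohomology, then $0\to\partial K'\to\partial K\to\partial(K/K')\to0$ is exact. In that case $K$ is good as soon as $K'$ and $K/K'$ are.

By (F1), $A(D_J)$ is good. By Lemma \ref{dolbeault}, $Q=B(D_J)/A(D_J)$ is exact for both differentials. It is therefore good, by induction on $p$ in $0\to\partial Q^{p-1,\bullet}\to Q^{p,\bullet}\to\partial Q^{p,\bullet}\to0$. So $B(D_J)$ is good. By (\ref{res}), it remains to show that $W_{l-1}C\subset W_lC$ is injective on $\partial$-cohomology.

Sections of $\sC$ have coefficients $O(\prod|z_k|^{-3/2})$ in the ordinary coframe, so they define currents. This commutes with $\partial$. Indeed, apply Stokes' formula to a compactly supported section of $\sC^{n-1,n}$ outside the tubes $|z_j|<\epsilon$. Only the term without $dz_j$ contributes on $|z_j|=\epsilon$. Its coefficient is $O(|z_j|^{-1/2}\prod_{k\ne j}|z_k|^{-3/2})$, so the boundary integral is $O(\epsilon^{1/2})$. The same holds on every $D_J$. Writing $\sD$ for currents, we get maps of $\partial$-complexes
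$$(\Res_J)_J:\ W_lC\longrightarrow\bigoplus_{|J|\le l}\sD(D_J).$$
On graded pieces these are the inclusions $B(D_J)\subset\sD(D_J)$, where both sides have the $\partial$-cohomology of $A(D_J)$. So the maps are quasi-isomorphisms, and they identify $W_{l-1}C\subset W_lC$ in $\partial$-cohomology with the inclusion of a direct summand.
\end{proof}

In particular, a global logarithmic $1$-form $\theta$ is closed, because $\partial\theta$ is a $\db$-cocycle of type $(2,0)$ in $\partial C$.

\subsection{Rescaling}
Set
$$M=\ker(\partial:C\to C)=\bigoplus_{0\le p,q\le n}M^{p,q}.$$
The point of this definition is that $d=\db$ on $M$, so $d$ preserves the holomorphic degree $p$. Let $\theta,\eta$ be global logarithmic $1$-forms and $\alpha$ a holomorphic $1$-form on $\Xb$. Then $\theta$ and $\eta$ act on $M$ raising $p$ by one, and $\bar\alpha$ acts preserving $p$. Call $\theta$ \emph{admissible} if none of its residues is a nonzero integer.

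\begin{prop}\label{model}
If $\theta$ is admissible, then $M\subset A(X)$ is a quasi-isomorphism for $d-\theta$, and $M[[s]]\subset A(X)[[s]]$ is one for $d-\theta-s(\eta+\bar\alpha)$. These complexes compute $H^\bullet(X,\chi e^\theta)$ and $H^\bullet(X,\chi e^{\theta+s(\eta+\bar\alpha)})$ respectively.
\end{prop}
\begin{proof}
Since $C/M\cong\partial C$, the inclusion $M\subset C$ is a $\db$-quasi-isomorphism by Lemma \ref{ddbar}. So is $\Omega^\bullet_\Xb(\log D)\subset\sC$, by Lemma \ref{dolbeault}. Filtering by $p$, both are quasi-isomorphisms for $d-\theta$. By (F2) and fineness, so is $C\subset A(X)$. This proves the first claim. The second follows, because cocycles in the cone can be shown exact order by order in $s$. The last claim is the de Rham theorem with local coefficients.
\end{proof}

\begin{cor}\label{scale}
\begin{enumerate}
\item[(a)] If $c\in\cc^*$ and both $\theta$ and $c\theta$ are admissible, then
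$$H^\bullet(X,\chi e^{\theta+s(\eta+\bar\alpha)})\cong H^\bullet(X,\chi e^{c\theta+s(c\eta+\bar\alpha)}).$$
\item[(b)] For any $\theta$ we have $b(\chi e^{s\theta})=\dim H^\bullet(M,d-\theta)$. This equals $b(\chi e^\theta)$ if $\theta$ is admissible.
\end{enumerate}
\end{cor}
\begin{proof}
Multiplication by $c^p$ on $M^{p,q}$ commutes with $d$ and $\bar\alpha$, and conjugates $\theta,\eta$ to $c\theta,c\eta$. This gives (a). It also gives $\dim H^\bullet(M,d-\theta)=b(\chi e^{c\theta})$ whenever $c\neq0$ and $c\theta$ is admissible. That includes all small $c\ne0$, so (b) follows from (\ref{generic}).
\end{proof}

Take $\chi=1$ and $\theta=0$ in Proposition \ref{model}. Then $\phi$ is represented by a sum of closed elements of $M^{1,0}$ and $M^{0,1}\subset B^{0,1}$. By Lemma \ref{dolbeault}, this is the familiar decomposition
$$\phi=\omega+\bar\alpha,\qquad \omega\in H^0(\Xb,\Omega^1_\Xb(\log D)),\quad\alpha\in H^0(\Xb,\Omega^1_\Xb).$$
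We fix it, with $\alpha=0$ if $\phi$ is pure of weight two. For $\lambda=e^a$ we have
\begin{equation}\label{polar}
\lambda^\phi=\chi_ae^{\theta_a},\qquad\text{where}\quad\chi_a=e^{a\bar\alpha-\bar a\alpha},\quad\theta_a=a\omega+\bar a\alpha.
\end{equation}
Here $\chi_a$ is a unitary character of $\pi_1(\Xb)$. As $\phi$ is integral, the residues of $\theta_a$ are integer multiples of $a/(2\pi\sqrt{-1})$. So $\theta_a$ is admissible if $\lambda$ is not a root of unity.

\begin{prop}\label{unit}
If $|\lambda|\ne1$, then $T_i^\lambda(X,\phi)=0$.
\end{prop}
\begin{proof}
In cohomology $\theta_a+\bar\theta_a=(a+\bar a)\phi$, and $a+\bar a\ne0$. So $\theta_a+c\phi$ lies in the span of $\theta_a$ and $\bar\theta_a$ for every $c\in\cc$. Corollary \ref{scale}(b) and Lemma \ref{conj} give
$$b(\lambda^\phi)=b(\chi_ae^{s\theta_a})\le b(\chi_ae^{\theta_a+c\phi})=b(\lambda^\phi e^{c\phi}).$$
Hence $b(\lambda^\phi)\le b(\lambda^\phi e^{s\phi})$. By Lemma \ref{free}, the right side of (\ref{uct}) vanishes.
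\end{proof}

\section{Compact K\"ahler manifolds and the $\partial\db$-lemma}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{unit} we may assume $|\lambda|=1$. Take $D=\emptyset$ and $\chi=\lambda^\phi$. By (F1), the projection $M\to H=M/\partial A$ is a quasi-isomorphism, and $d=0$ on $H$. The projection commutes with $\phi=\omega+\bar\alpha$. Arguing order by order in $s$ again, we find that $(H[[s]],-s\phi)$ computes $H^\bullet(X,\lambda^\phi e^{s\phi})$. Its cohomology is $(\ker\phi)[[s]]/s(\im\phi)[[s]]$, whose torsion is killed by $s$.
\end{proof}

\section{Quasi-projective varieties and holomorphic degree}

In the next two statements, $\phi=\omega+\bar\alpha$ may be any real class and $\chi$ any unitary character of $\pi_1(\Xb)$.

\begin{lemma}\label{count}
We have $\dim H^\bullet(M,d-\omega)\le b(\chi e^{s\phi})$.
\end{lemma}
\begin{proof}
Since $\phi$ is real, $\bar\omega=\omega-\alpha+\bar\alpha$ in cohomology. So for $\epsilon\ne0$ the class $v=\epsilon^{-1}\omega-\alpha+\bar\alpha$ lies in the span of $\omega$ and $\bar\omega$. Multiplying its holomorphic part by $\epsilon$ turns it into $\phi-\epsilon\alpha$. Applying in turn Corollary \ref{scale}(b), Lemma \ref{conj}, Corollary \ref{scale}(a) and (\ref{generic}), we get for every $c\in\cc$
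$$\dim H^\bullet(M,d-\omega)=b(\chi e^{s\omega})\le b(\chi e^{sv})=b(\chi e^{s(\phi-\epsilon\alpha)})\le b(\chi e^{c(\phi-\epsilon\alpha)}).$$
Jump loci are closed, so the inequality between the outer terms persists at $\epsilon=0$. Now take $c$ generic.
\end{proof}

\begin{prop}\label{bound}
The torsion of $H^{i+1}(X,\chi e^{s\phi})$ is killed by $s^{\min\{i+1,2n-i\}}$. If $\alpha=0$, it is killed by $s^{\min\{i+1,2n-i-1\}}$.
\end{prop}
\begin{proof}
We compute with $M[[s]]$ and $\delta=d-s\omega-s\bar\alpha$. The lattice
$$\Lambda=\bigoplus_{p,q}s^pM^{p,q}[[s]]$$
is a subcomplex, and $\Lambda/s\Lambda\cong(M,d-\omega)$. Since $s^nM[[s]]\subset\Lambda$, the map $H^\bullet(\Lambda)\to H^\bullet(X,\chi e^{s\phi})$ has kernel and cokernel killed by $s^n$. Its image modulo torsion is thus a free quotient of $H^\bullet(\Lambda)$ of rank $b(\chi e^{s\phi})$. By Lemmas \ref{count} and \ref{free}, $H^\bullet(\Lambda)$ is torsion-free.

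Forms of degree $i+1$ have $p\le p_1=\min\{i+1,n\}$, and forms of degree $i$ have $p\ge p_0=\max\{0,i-n\}$. Let $u\in M^{i+1}[[s]]$ represent a torsion class. Then $s^{p_1}u$ lies in $\Lambda$. Its class there is torsion, hence zero. As $\Lambda^i\subset s^{p_0}M^i[[s]]$, we obtain
$$s^{p_1-p_0}u=\delta w\qquad\text{with } w\in s^{-p_0}\Lambda^i\subset M^i[[s]].$$
This is the first claim, because $p_1-p_0=\min\{i+1,2n-i\}$.

Suppose $\alpha=0$. The two bounds differ only for $i\ge n$. In that case the constant term $w_0$ of $w$ lies in $M^{i-n,n}$, so $dw_0=0$. The class of $\omega$ is real, so $\omega-\bar\omega=dg$ for a smooth function $g$ on $X$. For reasons of type, $dg\wedge w_0=\omega\wedge w_0$. Thus $e^{sg}w_0$ is $\delta$-closed in $A(X)[[s]]$, and there $s^{2n-i-1}u=\delta\big((w-e^{sg}w_0)/s\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{unit} we may assume $\lambda=e^a$ with $a$ imaginary. If $\lambda$ is a root of unity, put $c=1$. Otherwise $\theta_a$ is admissible, and we choose a real $c\ne0$ such that $e^{ca}$ is a root of unity, small enough for $c\theta_a$ to be admissible. In both cases $\zeta=e^{ca}$ has finite order $m$, and (\ref{polar}) gives $\chi_ae^{c\theta_a}=\zeta^\phi\chi$ with $\chi=\chi_{(1-c)a}$. Hence
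$$H^{i+1}(X,\lambda^\phi e^{s\phi})\cong H^{i+1}(X,\zeta^\phi\chi e^{s(c\omega+\bar\alpha)}),$$
trivially in the first case and by Corollary \ref{scale}(a) in the second.

Let $X'\to X$ be the cover defined by $\phi$ modulo $m$, compactified as in (F3), and pull back $\chi,\phi,\omega,\alpha$. The character $\zeta^\phi$ becomes trivial. By transfer, the module above is a direct summand of
$$H^{i+1}(X',\chi e^{s(c\omega+\bar\alpha)})\cong H^{i+1}(X',\chi e^{s\phi}),$$
where the isomorphism is Corollary \ref{scale}(a) on $X'$ with $\theta=0$. Both bounds now follow from Proposition \ref{bound} and (\ref{uct}).
\end{proof}

\end{document}
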